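\documentclass[12pt,leqno]{amsart}
\usepackage{times,fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}{Corollary}[thmintro]
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{{\bar{\partial}}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\tom}{\widetilde{\omega}}

\title{The $\del\delbar$-lemma and isolated singularities}
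\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the $\del\delbar$-lemma is an open property in proper flat families with isolated singularities: if it holds on a resolution of one fibre, it holds on resolutions of all nearby fibres. The type of the singularities, the dimension and the base are arbitrary. This follows from a semi-continuity theorem for the kernel of the map from Bott-Chern to de Rham cohomology. As applications, we obtain the Hodge decomposition and formality for every small smoothing of a Moishezon variety with isolated singularities and, for threefolds with vanishing irregularity, the Hodge-Riemann relations.
\end{abstract}
\maketitle

\section*{Introduction}
Let $M$ be a compact complex manifold of dimension $n$. The failure of the $\del\delbar$-lemma on $M$ is measured by the numbers
\[
\delta^k(M):=\dim\ker\Big(\bigoplus_{p+q=k}H_{BC}^{p,q}(M)\longrightarrow H^k_{dR}(M,\C)\Big).
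\]
They all vanish if and only if $M$ is a $\del\delbar$-manifold \cite{DGMS}. This property is open in smooth families \cite{Bin,Wu,AT}. More generally, the Bott-Chern numbers, and the dimensions of all other cohomology groups of the Schweitzer complex, are upper semi-continuous in such families \cite{Sch,Ste}.

Many non-K\"ahler manifolds, however, are obtained by contracting subvarieties to points and smoothing the result. This changes the topology, and the results above do not apply. The best understood case is that of Clemens manifolds, which are smoothings of certain nodal threefolds. Friedman \cite{Fri} proved the $\del\delbar$-lemma for the general one. Li \cite{Li} proved it for all small smoothings and showed that the Hodge structure on $H^3$ is polarized. Lee \cite{Lee} studied conifold transitions of Calabi-Yau threefolds, and Chen \cite{Chen} gave a criterion for semistable degenerations with K\"ahler components, which he verified for ordinary double points in any dimension. These works rely on the limit mixed Hodge structure of an explicit normal crossings model. Here we treat all isolated singularities at once, by an analytic argument which needs no such model.

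Throughout, $\pi:\cX\to S$ is a proper flat holomorphic map of complex spaces, and $0\in S$ is a point whose fibre $X_0$ has pure dimension $n$ and is smooth outside a finite set. The nearby fibres $X_t$ then have the same properties. We write $\tX_t\to X_t$ for a resolution which is an isomorphism over the smooth locus, so that $\tX_t=X_t$ if $X_t$ is smooth. The numbers $\delta^k(\tX_t)$ do not depend on the resolution (Lemma \ref{lem: independence}). We show:

\begin{thmintro}\label{thm: main}
For all $t$ in a neighbourhood of $0$ and all $k$, one has
\[
\delta^k(\tX_t)\leq\delta^k(\tX_0).
\]
\end{thmintro}

\begin{corintro}\label{cor: open}
If $\tX_0$ satisfies the $\del\delbar$-lemma, then so does $\tX_t$ for all $t$ near $0$.
\end{corintro}

Thus the $\del\delbar$-lemma survives the contraction of subvarieties to points followed by a small smoothing, and such transitions may be iterated. Manifolds in Fujiki's class $\cC$ satisfy the $\del\delbar$-lemma, and $\del\delbar$-manifolds are formal \cite{DGMS}. Hence:

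\begin{corintro}\label{cor: class C}
If $X_0$ is Moishezon, or more generally in the class $\cC$, then every smooth fibre near $X_0$ satisfies the $\del\delbar$-lemma. In particular, it is formal, its Fr\"olicher spectral sequence degenerates at $E_1$, and its cohomology has a Hodge decomposition.
\end{corintro}

The same method controls Bott-Chern cohomology itself. Let $C$ be the Weil operator, which acts by $i^{p-q}$ in bidegree $(p,q)$. On the real Bott-Chern classes of degree $n$, consider the Hodge-Riemann form
\[
Q(u,v):=(-1)^{n(n+1)/2}\int_M u\wedge Cv,
\]
and let $\nu(M)$ be the largest dimension of a subspace on which $Q$ is negative semi-definite. Call a resolution \emph{good} if it is the blow-up of an ideal cosupported in the singular set and its exceptional set is a simple normal crossings divisor. Good resolutions exist by Hironaka's theorem, see \cite{GMM}.

\begin{thmintro}\label{thm: BC}
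Let $\tX_0$ be a good resolution. For all $t$ near $0$ such that $X_t$ is smooth, one has
\begin{enumerate}
\item $h_{BC}^{p,q}(X_t)\leq h_{BC}^{p,q}(\tX_0)$ whenever $p+q<n$,
\item $\nu(X_t)\leq\nu(\tX_0)$.
\end{enumerate}
\end{thmintro}

\begin{corintro}\label{cor: polarized}
Let $n=3$, let $X_0$ be in the class $\cC$ and let $b_1(\tX_0)=0$. For every smooth fibre near $X_0$, the intersection form polarizes the Hodge structure on $H^3(X_t)$.
\end{corintro}

The assumption that the singularities are isolated cannot be dropped, see Remark \ref{rem: sharp}.

The proof studies limits of Bott-Chern harmonic forms on the fibres, for metrics which are K\"ahler with a bounded primitive near the singular points. The estimate of Donnelly-Fefferman \cite{DF} and Gromov \cite{Gro} prevents such forms from concentrating at the singular points, except in the middle degree. There, only primitive forms can concentrate, and $Q$ is positive on these, whereas it vanishes on exact classes. The use of such metrics at isolated singularities and on their resolutions goes back to Ohsawa \cite{Ohs} and Ohsawa-Takegoshi \cite{OT}.

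\section*{Proofs of the main results}

\subsection*{The numbers $\delta^k$}
Forms are real and smooth unless stated otherwise, and $c$ denotes a constant which may change from line to line. We put $d^c:=C^{-1}dC=i(\delbar-\del)$ and
\[
H_{BC}^k:=\frac{\ker d\cap\ker d^c}{\im dd^c},\quad
H_A^m:=\frac{\ker dd^c}{\im d+\im d^c},\quad
K^k:=\frac{\im d\cap\ker d^c}{\im dd^c},\quad
N^m:=\frac{\ker dd^c}{\ker d+\im d^c},
\]
where the superscript is the total degree. We always write $m:=2n-k$. On a compact manifold $M$, these spaces are finite dimensional, and integration makes $H^k_{BC}(M)$ dual to $H_A^m(M)$ \cite{Sch,Ste}. Since $K^k$ is the kernel of $H^k_{BC}\to H^k_{dR}$ and $N^m$ is the cokernel of $H^m_{dR}\to H_A^m$, it also makes $K^k(M)$ dual to $N^m(M)$. By definition, $\delta^k(M)=\dim K^k(M)$.

\begin{lem}\label{lem: duality}
One has $\delta^k(M)=\delta^{2n+1-k}(M)$.
\end{lem}
\begin{proof}
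The map $d:N^m\to K^{m+1}$ is well defined and surjective. If $dy=dd^cw$, then $y-d^cw$ is closed, so it is also injective.
\end{proof}

It is therefore enough to prove Theorem \ref{thm: main} for $k\leq n$.

Blow-ups do not preserve the $\del\delbar$-lemma in general \cite{LR}, so the following needs an argument.

\begin{lem}\label{lem: independence}
If $X$ is compact and smooth outside a finite set $\Sigma$, then $\delta^k(\tX)$ is independent of the resolution $\tX$.
\end{lem}
\begin{proof}
By weak factorization \cite[Thm.~0.3.1]{AKMW}, two resolutions are connected by blow-ups and blow-downs with smooth centres over $\Sigma$, through manifolds which are modifications of $X$. By Hironaka's Chow lemma \cite{Hir}, the fibres of a modification are Moishezon. Hence the centres are Moishezon and satisfy the $\del\delbar$-lemma. By the blow-up formula \cite{SteBl}, each step changes the double complex of forms only by squares and dots, which do not contribute to $K^k$.
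\end{proof}

For $n$-forms, write $q(u,v):=(-1)^{n(n+1)/2}u\wedge Cv$. This is symmetric, and we put $Q(u,v):=\int q(u,v)$ and $Q(u):=Q(u,u)$ whenever the integral exists. For any hermitian metric, $|q(u,v)|\leq|u||v|\vol$. If $u$ is primitive, then $*u=(-1)^{n(n+1)/2}Cu$, and so $q(u,u)=|u|^2\vol$. By the Lefschetz decomposition, every $n$-form satisfies
\begin{equation}\label{eqn: HR}
q(u,u)\geq\big(|u|^2-c|\Lambda u|^2\big)\vol,
\end{equation}
with $c$ depending only on $n$. If $d^cu=0$, then $Cu$ is closed. Thus $Q$ vanishes on $K^n(M)$.

Finally, solutions of the system
\begin{equation}\label{eqn: harmonic}
du=0,\qquad d^cu=0,\qquad (dd^c)^*u=0
\end{equation}
are annihilated by the elliptic fourth order Laplacian of Kodaira and Spencer \cite{KS,Sch}. This reflects the ellipticity of the Schweitzer complex \cite{Ste}. In particular, weak solutions are smooth and satisfy interior estimates.

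\subsection*{K\"ahler forms with a bounded primitive}
We use the K\"ahler identities in the form $[\Lambda,d]=-d^{c*}$ and $[\Lambda,d^c]=d^*$. The first two lemmas are essentially contained in \cite{DF,Gro}.

\begin{lem}\label{lem: gap}
Let $(M,\omega)$ be a K\"ahler manifold of dimension $n$ with $\omega=d\beta$ and $|\beta|\leq B$. There is a constant $c=c(n,B)$ such that every compactly supported form $a$ of degree $j\neq n$ satisfies $\|a\|\leq c(\|da\|+\|d^*a\|)$.
\end{lem}
\begin{proof}
Let $e:=\beta\wedge\cdot\,$. The Lefschetz operator is the anticommutator $\{d,e\}$, so on $j$-forms
\[
n-j=[\Lambda,\{d,e\}]=-\{d^{c*},e\}+\{d,[\Lambda,e]\}.
\]
Apply this to $a$, take the scalar product with $a$ and use $\|d^ca\|^2+\|d^{c*}a\|^2=\|da\|^2+\|d^*a\|^2$.
\end{proof}

\begin{lem}\label{lem: L2}
Let $(M,\omega)$ be a complete K\"ahler manifold such that $\omega$ has a bounded primitive outside a compact set. Let $u$ be a smooth $L^2$-form and $h$ its projection to the harmonic $L^2$-forms.
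\begin{enumerate}
\item If $du=d^cu=0$, then $u=h+dd^cw$.
\item If $dd^cu=0$, then $u=h+df'+d^cf$.
\end{enumerate}
The forms $w,f,f'$ are smooth, and they and their images under $d$ and $d^c$ are in $L^2$. If $\omega$ has a bounded primitive on all of $M$, then $h=0$ unless $u$ has degree $n$, in which case $h$ is primitive.
\end{lem}
\begin{proof}
By completeness, the Laplacian $\Delta$ is essentially self-adjoint on compactly supported forms. The essential spectrum does not depend on a compact part of $M$, so by Lemma \ref{lem: gap} it does not contain $0$ in degrees $\neq n$. The non-zero spectrum in degree $n$ is contained in the spectrum in degrees $n\pm1$. Hence there is a bounded Green operator $G$ in every degree. By the K\"ahler identities, $P:=dd^*G$ and $P^c:=d^cd^{c*}G$ are commuting orthogonal projections, and on the orthogonal complement of the harmonic forms
\[
PP^c=dd^c(dd^c)^*G^2,\qquad (1-P)(1-P^c)=(dd^c)^*dd^cG^2.
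\]
In case (1), we have $u-h=PP^cu$, and we take $w:=(dd^c)^*G^2u$. In case (2), $u$ is orthogonal to $(dd^c)^*\psi$ for all compactly supported $\psi$. As $\|(dd^c)^*\psi\|\leq\|\Delta\psi\|$, the same holds for all $\psi\in\dom\Delta$. Thus $u-h=P^cu+P(1-P^c)u$, and we take $f:=d^{c*}Gu$ and $f':=d^*G(1-P^c)u$. These forms are smooth by ellipticity and lie in $\dom\Delta^{1/2}$. For the last claim, Lemma \ref{lem: gap} excludes non-zero harmonic $L^2$-forms in degrees $\neq n$, and $\Lambda h$ is harmonic.
\end{proof}

\begin{lem}\label{lem: local}
Let $M$ be as in Lemma \ref{lem: gap}, let $u$ be a solution of \eqref{eqn: harmonic} of degree $k\leq n$, and let $\chi$ be a compactly supported function. Then, with $c=c(n,B)$,
\[
\|\chi\,d^*u\|+\|\chi\,\Lambda u\|\leq c\,\big\||d\chi|\,u\big\|,\qquad\text{and}\qquad \|\chi u\|\leq c\,\big\||d\chi|\,u\big\|\quad\text{if }k<n.
\]
\end{lem}
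\begin{proof}
Let $\xi:=\Lambda u$. The K\"ahler identities give $d^{c*}u=d\xi$ and $d^*u=-d^c\xi$. So $(dd^c)^*u=0$ means that $d^*d\xi=0$ and $d^{c*}d^c\xi=0$. Pairing these equations with $\chi^2\xi$, we find
\[
\|\chi\,d\xi\|\leq2\big\||d\chi|\,\xi\big\|,\qquad\|\chi\,d^c\xi\|\leq2\big\||d\chi|\,\xi\big\|.
\]
This bounds $\chi\,d^*u$, and hence $\chi\,d^*\xi=\chi\Lambda d^*u$. Now apply Lemma \ref{lem: gap} to $\chi\xi$, which has degree $k-2\neq n$, and for $k<n$ also to $\chi u$.
\end{proof}

\subsection*{Near an isolated singularity}
In this and the next subsection, $X$ is a compact complex space of pure dimension $n$ with finite singular set $\Sigma$. We fix a good resolution $\tX$ with exceptional divisor $E=\bigcup E_i$ and put $U:=X\setminus\Sigma=\tX\setminus E$. Near each point of $\Sigma$, embed $X$ in some $\C^N$, with coordinates $z$ centred at that point. Choose generators $f=(f_1,\dots,f_l)$ of the ideal which is blown up, and put
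\[
\tau:=-\log|f|^2-|z|^2-A,\qquad \tV_R:=\{\tau>R\}\subseteq\tX,\qquad V:=\tV_0\setminus E,
\]
with $\tau=\infty$ on $E$. The function $e^{-\tau}$ is real analytic near $E$. We choose the constant $A$ so large that $\tV_0$ is relatively compact in the preimage of the charts and $\tau$ has no critical points on $\overline V\setminus E$. Then $H^*(\tV_R)=H^*(E)$ for all $R\geq0$. In conditions such as $\tau\leq R$, we understand $\tau$ to be $0$ outside $\tV_0$.

Near $E$, the blow-up is a submanifold of $\C^N\times\mathbb{P}^{l-1}$. So the $E_i$ are projective, and $\tom:=-dd^c\tau$ extends to a K\"ahler form on a neighbourhood of the closure of $\tV_0$. On $V$, we use the K\"ahler form
\begin{equation}\label{eqn: metric}
\omega:=-dd^c\log\tau=\frac{\tom}{\tau}+\frac{d\tau\wedge d^c\tau}{\tau^2}.
\end{equation}
It satisfies $|d\log\tau|\leq1$. Hence it has a bounded primitive, and it is complete at both ends $\tau\to0$ and $\tau\to\infty$. A \emph{model metric} is a hermitian metric on $U$ which equals $\omega$ on $\{\tau>1\}$.

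Let $A_r:=\{r\leq\tau\leq2r\}$. There are cut-off functions $\eta_r$, depending only on $\tau$, which pass from $0$ to $1$ across $A_r$ and satisfy $|d\eta_r|\leq c$. We integrate by parts at the ends of $V$ with these functions. An error term $\int d\eta_r\wedge a\wedge b$ or $\int d^c\eta_r\wedge a\wedge b$ tends to zero if $a$ is in $L^2$ near the end in question and the $L^2$-norms $\|b\|_{A_r}$ stay bounded.

\begin{lem}\label{lem: growth}
\begin{enumerate}
\item A smooth $j$-form $a$ on $\tX$ satisfies $\|a\|^2_{A_r}\leq c\,r^{j-n}$ for all $r>0$. In particular, $a$ is in $L^2$ near $\tau=\infty$ if $j<n$, and near $\tau=0$ if $j>n$. For $j=n$, the norms $\|a\|_{A_r}$ are bounded.
\item The forms $dz_1,\dots,dz_N$ are bounded with respect to $\omega$ near $\Sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By \eqref{eqn: metric}, we have $|a|^2\leq c\,\tau^j$ and
\[
\omega^n=\tau^{-n}\tom^n+n\,\tau^{-n-1}d\tau\wedge d^c\tau\wedge\tom^{n-1}.
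\]
By Stokes' theorem, the integrals of $d^c\tau\wedge\tom^{n-1}$ over the level sets of $\tau$ are bounded. Hence $\int_{A_r}d\tau\wedge d^c\tau\wedge\tom^{n-1}\leq cr$, and the estimate follows.

(2) Take local coordinates on $\tX$ with $E=\{s_1\cdots s_e=0\}$. Up to a smooth form, $-\del\tau=\sum a_i\,ds_i/s_i$ with $a_i>0$. Each coordinate function $z$ is divisible by $s_1\cdots s_e$, so $dz+a_1^{-1}z\,\del\tau$ is $s_1$ times a smooth form. Where $|s_1|$ is the smallest of the $|s_i|$, we have $\tau\leq c\,|\log|s_1||$. There $|dz|\leq c\,|s_1|\tau$ is bounded. The other cases are symmetric.
\end{proof}

We need two consequences of the decomposition theorem, see \cite{GM} and \cite[\S6.2]{PS}. They apply since isolated singularities are algebraic \cite{Art}.
\begin{itemize}
\item[(T1)] For $j\geq n$, the map $H^j_E(\tX)\to H^j(E)$ is surjective. In particular, so is the map $H^j_c(\tV_R)\to H^j(\tV_R)$.
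\item[(T2)] The mixed Hodge structure on $H^n(E)$ is pure. Equivalently, $H^n(E)\to\bigoplus H^n(E_i)$ is injective. Dually, $H^n_E(\tX)\cong H_n(E)$ is spanned by the images of the $H_n(E_i)$.
\end{itemize}

\begin{lem}\label{lem: clearing}
Let $s$ be a form of degree $\geq n$ on $\tX$ with $dd^cs=0$ on $\tV_R$. Then there are a closed form $\gamma$ and a form $b$ on $\tX$ such that $s-\gamma-d^cb$ vanishes on $\{\tau\geq R+2\}$. If $ds=0$ on $\tV_R$, one may take $b=0$.
\end{lem}
\begin{proof}
On $\tV_{R+1}$, consider the K\"ahler form $\tom-dd^c\log(1-e^{R+1-\tau})$. It is smooth along $E$. Near the boundary, it has a bounded primitive and is quasi-isometric to \eqref{eqn: metric} with $\tau-R-1$ in place of $\tau$. So it is complete, and Lemma \ref{lem: growth}(1) applies at the boundary. Thus $ds$ is in $L^2$, and $s$ has bounded norm on the shells near the boundary. Integration by parts shows that $ds$ is orthogonal to all harmonic $L^2$-forms. Since $ds$ is $d$- and $d^c$-closed, Lemma \ref{lem: L2} gives $ds=dd^cb_0$ on $\tV_{R+1}$. If $ds=0$, we take $b_0=0$.

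By (T1), $s-d^cb_0=\gamma_0+da$, where $\gamma_0$ is closed and compactly supported in $\tV_{R+1}$. Take a function $\chi$ with compact support in $\tV_{R+1}$ which equals $1$ on $\{\tau\geq R+2\}$, and put $\gamma:=\gamma_0+d(\chi a)$ and $b:=\chi b_0$.
\end{proof}

\subsection*{Comparison with the resolution}
Fix a model metric on $U$ and a degree $k\leq n$, so that $m=2n-k\geq n$. We consider three spaces of forms on $U$:
\begin{itemize}
\item $Z^k$, the $L^2$-forms of degree $k$ with $du=d^cu=0$,
\item $\cH^k\subseteq Z^k$, the $L^2$-solutions of \eqref{eqn: harmonic},
\item $Y^m$, the compactly supported forms of degree $m$ with $dd^cy=0$.
\end{itemize}
Integration pairs $Z^k$ with $Y^m$. By Poincar\'e duality, $u\in Z^k$ is exact on $U$ if and only if it annihilates the closed forms in $Y^m$. Extension by zero gives maps $Y^m\to H_A^m(\tX)\to N^m(\tX)$. By Lemma \ref{lem: clearing},
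\begin{equation}\label{eqn: onto}
Y^m\longrightarrow N^m(\tX)\quad\text{is surjective.}
\end{equation}

\begin{lem}\label{lem: descent}
Let $u\in Z^k$ and $y\in Y^m$. Then $\int u\wedge y=0$ in each of the following cases:
\begin{enumerate}
\item $y$ maps to zero in $H_A^m(\tX)$.
\item $y$ maps to zero in $N^m(\tX)$, and $u$ is exact on $U$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $y=\gamma+d^cb$ on $\tX$, where $\gamma$ is exact in case (1) and closed in case (2).

Let $m=n$. In case (1), we have $\gamma=da$, and $a,b$ are in $L^2$ on $U$ by Lemma \ref{lem: growth}. So the claim follows by integration by parts. In case (2), the restriction of $\gamma$ to each $E_i$ is closed and $d^c$-exact, hence exact because $E_i$ is K\"ahler. By (T2), $\gamma$ is exact near $E$. So it is the sum of an exact form on $\tX$ and a closed form with compact support in $U$. The latter is annihilated by $u$, and we are back in case (1).

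Let $m>n$. Then $b$ has degree $\geq n$, and $dd^cb=0$ near $E$. Apply Lemma \ref{lem: clearing} to $Cb$, and then apply $C^{-1}$. This writes $b$ as the sum of a $d^c$-closed form, a $d$-exact form and a form $b_1$ which vanishes near $E$. Since $d^cb-d^cb_1$ is $d$-exact, we may assume that $b$ vanishes near $E$. Then $\int u\wedge d^cb=0$, and $\gamma$ has compact support in $U$. This settles case (2). In case (1), $\gamma=da$, where $a$ has degree $\geq n$ and is closed near $E$. By Lemma \ref{lem: clearing}, we may subtract a closed form from $a$ so that it vanishes near $E$. Then $\int u\wedge da=0$.
\end{proof}

The next lemma says that the forms which are not detected by $Y^m$ behave like primitive harmonic forms.

\begin{lem}\label{lem: positivity}
Suppose that $u\in Z^k$ annihilates $Y^m$.
\begin{enumerate}
\item If $k=n$, then $Q(u)\geq0$.
\item If $u\in\cH^k$, and either $k<n$ or $Q(u)\leq0$, then $u=0$.
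\end{enumerate}
\end{lem}
\begin{proof}
We first show that $u$ is $dd^c$-exact on $\{\tau<5\}$. Let $B$ be the space of $dd^c$-exact $(m+2)$-forms on $\tX$ with support in $\{\tau\leq5\}$. Since $H^{m+2}_{BC}(\tX)$ is finite dimensional, $dd^c$ has closed range, so $B$ is a Fr\'echet space. Let $F$ be the Fr\'echet space of $m$-forms $s$ with support in $\{\tau\leq7\}$ and $dd^cs\in B$. By Lemma \ref{lem: clearing}, the map $dd^c:F\to B$ is surjective, hence open. Its kernel is contained in $Y^m$. So $dd^cs\mapsto\int u\wedge s$ is a well defined continuous functional on $B$. By the Hahn-Banach theorem, it extends to a current $T$ on $\tX$, and $u=\pm dd^cT$ on $\{\tau<5\}$. Bott-Chern cohomology may be computed with currents on any complex manifold \cite{Sch}, so $u=dd^cw$ on $\{\tau<5\}$ for a smooth form $w$.

Let $\chi$ be a function which equals $1$ on $\{\tau\leq2\}$ and $0$ on $\{\tau\geq3\}$. Then $u_1:=u-dd^c(\chi w)$ lies in $Z^k$ and is supported in $\{\tau\geq2\}$. We regard it as an $L^2$-form on the complete K\"ahler manifold $(V,\omega)$. By Lemma \ref{lem: L2},
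\[
u_1=h+dd^cw_1,
\]
where $h=0$ if $k<n$, and $h$ is harmonic and primitive if $k=n$. In the latter case, integration by parts gives
\[
Q(u)=Q(u_1)=Q(h)=\|h\|^2.
\]
This proves (1). It also shows that $h=0$ under the assumptions of (2).

To finish the proof of (2), let $y:=*u$, with the Hodge star of the model metric. This form has degree $m\geq n$ and satisfies $dd^cy=0$. Therefore
\[
\|u\|^2=\int_U u\wedge y=\int_V u_1\wedge y=\int_V dd^cw_1\wedge y.
\]
We integrate by parts twice at both ends of $V$. The error terms are
\[
\int d\eta_r\wedge d^cw_1\wedge y\qquad\text{and}\qquad\int d^c\eta_r\wedge w_1\wedge dy.
\]
The forms $w_1$ and $d^cw_1$ are in $L^2$. The norms $\|y\|_{A_r}$ and $\|dy\|_{A_r}$ stay bounded as $r\to0$ by Lemma \ref{lem: growth}, since $y$ is smooth across $\{\tau=0\}$. They stay bounded as $r\to\infty$ since $u\in L^2$, by the estimate for $d^*u$ in Lemma \ref{lem: local}. Hence $\|u\|^2=0$.
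\end{proof}

In the other direction, put $I^k:=H^k_{BC}(\tX)$ for $k<n$, and let $I^n\subseteq H^n_{BC}(\tX)$ consist of the classes which are $d$-exact on $\tV_0$. In both cases, $K^k(\tX)\subseteq I^k$. In the following lemma, we allow $\cH^k$ to be defined by any hermitian metric on $U$ which is quasi-isometric to a model metric. This does not affect $Z^k$.

\begin{lem}\label{lem: representatives}
There is a linear map $\rho:I^k\to\cH^k$ such that $\int\rho(\alpha)\wedge y=\int\alpha\wedge y$ for all $\alpha\in I^k$ and $y\in Y^m$. For $k=n$, it satisfies $Q(\rho(\alpha))=Q(\alpha)$, and $Q(\rho(\alpha),v)=0$ whenever $v\in Z^n$ annihilates $Y^n$.
\end{lem}
\begin{proof}
It suffices to construct a linear map $\alpha\mapsto u$ into $Z^k$ with these properties. Indeed, we may then subtract from $u$ its orthogonal projection to the $L^2$-closure of $\{dd^cw\}$, where $w$ runs through the compactly supported forms on $U$. The result solves \eqref{eqn: harmonic}, and none of the pairings changes. All choices below can be made linearly in $\alpha$.

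Let $a$ be a form on $\tX$ representing $\alpha$. If $k<n$, then $a$ is in $L^2$ by Lemma \ref{lem: growth}, and we take $u:=a$.

Let $k=n$ and write $a=dx$ on $\tV_0$, so that $dd^cx=0$. Cut off $x$ to a form $x_0$ which equals $x$ on $\{\tau\geq2\}$ and $0$ on $\{\tau\leq1\}$. It has degree $n-1$, so it is in $L^2$ on $V$, and $dd^cx_0$ has compact support in $V$. By Lemma \ref{lem: L2}(1), $dd^cx_0=dd^cx_1$ with $x_1,dx_1\in L^2$. By Lemma \ref{lem: L2}(2), $x_0-x_1=df'+d^cf$ with $f,d^cf\in L^2$. Hence $a=dx_1+dd^cf$ on $V\cap\{\tau\geq2\}$. Take a function $\chi$ which equals $0$ on $\{\tau\leq2\}$ and $1$ on $\{\tau\geq3\}$, and put
\[
u:=a-dd^c(\chi f).
\]
This form equals $dx_1$ on $\{\tau\geq3\}$, so it lies in $Z^n$. It pairs with $Y^n$ as $a$ does. Further,
\[
Q(u)-Q(a)=\mp\int_U dd^c(\chi f)\wedge C(u+a)=0
\]
by integration by parts, because $d^c(\chi f)$ is in $L^2$, while $C(u+a)$ is closed and has bounded norm on the shells $A_r$. Finally, if $v\in Z^n$ annihilates $Y^n$, then so does $Cv$. The form $u-d(\chi x_1)$ is closed with compact support in $U$, so it lies in $Y^n$. Moreover $\int d(\chi x_1)\wedge Cv=0$ by integration by parts. Thus $Q(u,v)=0$.
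\end{proof}

\subsection*{Families}
We return to $\pi:\cX\to S$ and choose good resolutions of all fibres. Both theorems can be tested on sequences $t_j\to0$ with $t_j\neq0$. We pull back the family to a resolution of the reduction of $S$, lift the sequence and pass to a subsequence. In this way we may assume that $S$ is a polydisc, with coordinates $s$. By flatness, the smooth points of the fibres form an open subset $\cX^\circ\subseteq\cX$ which is a manifold and on which $\pi$ is a submersion. Write $U_t:=X_t\cap\cX^\circ$ and $\Sigma_t:=X_t\setminus U_t$.

Near each point of $\Sigma_0$, embed $\cX$ in some $\C^N$ and extend $s$ and the generators $f$ holomorphically. The formula
\[
\tau:=-\log(|f|^2+|s|^2)-|z|^2-A
\]
extends the function $\tau$ of $X_0$ to $\cX$. For large $A$, the set $\{\tau>0\}$ is relatively compact in the charts, and on it $\tau$ is infinite only at $\Sigma_0$. Away from $\Sigma_0$, the function $-\tau$ is the restriction of a smooth strictly plurisubharmonic function on an open subset of $\C^N$. So $\omega:=-dd^c\log\tau$ is a K\"ahler form on $\cX^\circ\cap\{\tau>0\}$, and $|d\log\tau|\leq1$ holds on every fibre. Choose a hermitian metric $g$ on $\cX^\circ$ which equals $\omega$ on $\{\tau>1\}$. Its restriction $g_0$ to $U_0$ is a model metric.

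Since $\pi$ is proper, there are numbers $R_j\to\infty$ with $\Sigma_{t_j}\subseteq\{\tau>R_j\}$. In particular, $\Sigma_{t_j}$ is a compact analytic subset of the charts, hence finite. Let $\tau_j$ be the function attached to $X_{t_j}$ as in the previous subsections. Let $\chi_j$ be a cut-off function which equals $1$ near $\Sigma_{t_j}$ and is supported in $\{\tau>R_j\}\cap\{\tau_j>1\}$. On $U_{t_j}$, we use the metric
\[
g_j:=g-\varepsilon_j\,dd^c(\chi_j\log\tau_j).
\]
If $X_{t_j}$ is smooth, this is just $g$. We choose $\varepsilon_j>0$ so small that $g_j\geq g/2$ and that, on $\{\tau>1\}$, the primitive $-d^c\log\tau-\varepsilon_jd^c(\chi_j\log\tau_j)$ of $g_j$ has norm at most $2$. This is possible because the second summand has norm at most $\varepsilon_j^{1/2}$ near $\Sigma_{t_j}$, and norm $O(\varepsilon_j)$ on the compact remainder. By Lemma \ref{lem: growth}(2), $g_j$ is quasi-isometric to a model metric of $X_{t_j}$. Write $\cH^k_j$ and $\cH^k_0$ for the spaces of $L^2$-solutions of \eqref{eqn: harmonic} on $(U_{t_j},g_j)$ and $(U_0,g_0)$.

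A connection on $\cX^\circ\to S$ gives, by parallel transport along rays, embeddings $\Phi_j$ of an exhausting sequence of open subsets of $U_0$ into $U_{t_j}$. For fixed $R$ and large $j$, the image of $\Phi_j$ contains $X_{t_j}\cap\{\tau\leq R\}$. The pullbacks of the complex structures, of the metrics $g_j$ and of the function $\tau$ converge on compact sets to those of $U_0$. For the first two, the convergence is smooth.

\begin{lem}\label{lem: limits}
Let $k\leq n$, and let $\cK_j\subseteq\cH^k_j$ be subspaces of the same finite dimension $e$. If $k=n$, assume that $Q\leq0$ on each $\cK_j$. After passing to a subsequence, the $\cK_j$ converge to a subspace $\cK\subseteq\cH^k_0$ of dimension $e$, on which $Q\leq0$ if $k=n$. If the $\cK_j$ consist of exact forms, so does $\cK$.
\end{lem}
\begin{proof}
Choose orthonormal bases of the $\cK_j$. By the interior estimates for \eqref{eqn: harmonic}, their pullbacks by $\Phi_j$ converge smoothly on compact subsets of $U_0$, along a subsequence. The limits lie in $\cH^k_0$. Let $\cK$ be their span. Fix a unit vector in $\R^e$, let $u_j\in\cK_j$ be the corresponding linear combination, and let $u$ be its limit. Then $\|u_j\|=1$ and $\|u\|\leq1$.

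Let $R\geq2$. We apply Lemma \ref{lem: local} on $U_{t_j}\cap\{\tau>1\}$ with the function $\eta_R$ which equals $0$ for $\tau\leq R$ and $1$ for $\tau\geq2R$. This function need not have compact support, but it can be cut off near $\Sigma_{t_j}$ with arbitrarily small error, since $g_j$ is complete and $u_j$ is in $L^2$. We obtain
\[
\|\Lambda u_j\|_{\{\tau\geq2R\}}\leq c\,\|u_j\|_{A_R},\qquad\text{and}\qquad\|u_j\|_{\{\tau\geq2R\}}\leq c\,\|u_j\|_{A_R}\quad\text{if }k<n,
\]
with $c$ independent of $j$ and $R$. As $j\to\infty$, we have $\|u_j\|_{A_R}\to\|u\|_{A_R}$, and this limit tends to $0$ as $R\to\infty$. For $k<n$, it follows that $\|u\|=1$. For $k=n$, the inequality \eqref{eqn: HR} gives
\[
0\geq Q(u_j)\geq\int_{\{\tau\leq2R\}}q(u_j,u_j)+1-\|u_j\|^2_{\{\tau\leq2R\}}-c\,\|u_j\|^2_{A_R}.
\]
Letting first $j$ and then $R$ tend to infinity, we get
\[
Q(u)\leq\|u\|^2-1\leq0.
\]
In both cases $u\neq0$. Hence $\dim\cK=e$.

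If $y$ is a closed form with compact support in $U_0$, then $\Phi_{j*}y$ is closed with compact support in $U_{t_j}$ for large $j$. If the $u_j$ are exact, we get $\int u\wedge y=\lim\int u_j\wedge\Phi_{j*}y=0$. So $u$ is exact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
By Lemma \ref{lem: duality}, we may assume $k\leq n$. Suppose that $\delta^k(\tX_{t_j})\geq e$ for all $j$. We have to show that $\delta^k(\tX_0)\geq e$.

Consider the map $\rho$ of Lemma \ref{lem: representatives} for $(U_{t_j},g_j)$. By \eqref{eqn: onto} and the duality between $K^k$ and $N^m$, it is injective on $K^k(\tX_{t_j})$. The forms in $\rho(K^k(\tX_{t_j}))$ annihilate all closed compactly supported forms, so they are exact. For $k=n$, the form $Q$ vanishes on them. Lemma \ref{lem: limits} therefore yields an $e$-dimensional space $\cK\subseteq\cH^k_0$ of exact forms, on which $Q\leq0$ if $k=n$.

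By Lemma \ref{lem: descent}(2) and \eqref{eqn: onto}, integration against $Y^m$ defines a linear map
\[
\cK\longrightarrow N^m(\tX_0)^\vee\cong K^k(\tX_0).
\]
By Lemma \ref{lem: positivity}(2), it is injective.
\end{proof}

Corollaries \ref{cor: open} and \ref{cor: class C} follow at once.

\begin{proof}[Proof of Theorem \ref{thm: BC}]
Now the $X_{t_j}$ are smooth, so $\cH^k_j\cong H^k_{BC}(X_{t_j})$ by Hodge theory \cite{Sch}.

(1) Let $k=p+q<n$. Apply Lemma \ref{lem: limits} to subspaces consisting of real forms of type $(p,q)+(q,p)$. The limit $\cK$ consists of forms of the same type. By Lemmas \ref{lem: descent}(1) and \ref{lem: positivity}(2), it injects into the dual of the image of $Y^m$ in $H^m_A(\tX_0)$. This dual is a quotient of $H^k_{BC}(\tX_0)$, and all maps respect the types. The inequality follows.

(2) Suppose that $\nu(X_{t_j})\geq e$ for all $j$. Lemma \ref{lem: limits} gives an $e$-dimensional space $\cK\subseteq\cH^n_0$ on which $Q\leq0$. By Lemma \ref{lem: descent}(1), there is a linear map $u\mapsto\alpha(u)\in H^n_{BC}(\tX_0)$ on $\cK$ such that $u$ and $\alpha(u)$ define the same functional on $Y^n$.

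The $E_i$ are K\"ahler, so every class in $H_n(E_i)$ pushes forward to a Bott-Chern class on $\tX_0$ which is represented by a current on $E$. Such classes annihilate $Y^n$. By (T1) and (T2), their restrictions span $H^n(\tV_0)$. After subtracting suitable such classes, we may thus assume that $\alpha(u)\in I^n$.

The form $v:=u-\rho(\alpha(u))$ annihilates $Y^n$. By Lemmas \ref{lem: representatives} and \ref{lem: positivity}(1),
\[
0\geq Q(u)=Q(\alpha(u))+Q(v)\geq Q(\alpha(u)).
\]
By Lemma \ref{lem: positivity}(2), the map $\alpha$ is injective. Its image is therefore an $e$-dimensional subspace on which $Q\leq0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: polarized}]
Let $M\to\tX_0$ be a modification with $M$ K\"ahler. Then $b_1(M)=0$, so $H^3(M)$ is primitive and $Q$ is positive definite on it. Pullback is injective on $H^3_{BC}(\tX_0)=H^3(\tX_0,\R)$ and preserves $Q$. Hence $\nu(\tX_0)=0$. By Theorem \ref{thm: BC}, $Q$ is positive definite on $H^3_{BC}(X_t)$, which equals $H^3(X_t,\R)$ by Corollary \ref{cor: class C}.
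\end{proof}

\begin{rem}\label{rem: sharp}
Theorem \ref{thm: main} fails as soon as the singular locus is allowed to be a curve. As $t\to0$, the Hopf surfaces $(\C^2\setminus0)/(z\sim tz)$ degenerate to the surface obtained from the blow-up of $\mathbb{P}^2$ in a point by identifying the exceptional curve with a line disjoint from it, cf.\ \cite{Kod}. The normalization of this surface is smooth and projective, while the nearby fibres have $b_1=1$. We do not know whether the theorem extends to non-isolated singularities of a mild kind, such as canonical ones.
\end{rem}

\begin{rem}
The inequality in Theorem \ref{thm: main} can be strict. Contracting one of the two cycles of rational curves on a hyperbolic Inoue surface gives a normal surface with one cusp. Its resolution has $b_1=1$, and in many cases it can be smoothed to a rational surface \cite{Loo}.
\end{rem}

\end{document}
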